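\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcounter{Par}[section]
\renewcommand{\thePar}{\thesection.\arabic{Par}}
\newcommand{\para}[2]{\par\medskip\refstepcounter{Par}\label{#1}\noindent{\bf \thePar\ #2}\ }
\newcommand{\proof}{\par\smallskip\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Ocal}{{\cal O}}
\newcommand{\Ccal}{{\cal C}}
\newcommand{\Mcal}{{\cal M}}
\newcommand{\Vcal}{{\cal V}}
\newcommand{\At}{{\rm At}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Pic}{{\rm Pic}}

\title{Stable bundles on Fano manifolds\\ and their pull-backs to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a stable vector bundle of rank $r$ and positive degree on a complex Fano manifold $X$ of Picard number one. We show that, up to a twist, only the holonomy group of $E$ and a topological condition prevent a bundle on a curve from being a pull-back of $E$. If the holonomy group is $\GL_r$, then every rank $r$ bundle $V$ of admissible degree on every smooth projective curve of genus $g$ has the form $f^*E$, provided that
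$\deg V\geq c\,(g+1+\mu_{\max}(V)-\mu_{\min}(V))$. The constant $c$ depends only on $E$, and the bound is optimal up to the value of $c$. This applies to all stable bundles of rank two, and to the tangent bundles of smooth Fano hypersurfaces of degree and dimension at least three.
\end{abstract}

\section{Introduction}
Let $E$ be a vector bundle of rank $r$ on a complex Fano manifold $X$ of Picard number one, and let $C$ be a smooth projective curve of genus $g$. Which vector bundles on $C$ have the form $f^*E$ for a morphism $f:C\to X$? For $E=T_{\PP^r}(-1)$ these are the globally generated bundles of rank $r$, because on a curve $r+1$ sections suffice to generate such a bundle. This argument uses the universal property of $\PP^r$. It gives nothing for a bundle which is not tautological.

The known answers concern homogeneous bundles. Ramella \cite{Ra} described the splitting types of $T_{\PP^n}$ on rational curves. For Grassmannians see Ballico \cite{Ba} and Mandal \cite{Ma}; a recent survey is \cite{CLV}. For arbitrary $E$, the Grauert--M\"ulich theorems of Patel, Riedl and Tseng \cite{PRT} and of Lehmann, Riedl and Tanimoto \cite{LRT} estimate the Harder--Narasimhan polygon of $f^*E$ for a general $f$. They do not show that any given bundle occurs. As far as we know, this existence problem was open already for stable bundles of rank two on $\PP^2$.

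We solve it, up to a twist, for all stable $E$. There are two necessary conditions. The structure group of $E$ reduces to its holonomy group $G$, so the same holds for $f^*E$. Moreover, the topological type of this $G$-bundle comes from a curve class on $X$. Theorem \ref{main} says that for $\deg E>0$ nothing else is needed once the degree is large. For $G=\GL_r$ it reads as follows. Let $m$ be the greatest common divisor of the degrees of $E$ on the curves in $X$.
\begin{quote}
{\em There is a constant $c=c(E)$ with the following property. Every vector bundle $V$ of rank $r$ on a smooth projective curve $C$ of genus $g$ with
\[ m\mid\deg V \quad\mbox{and}\quad \deg V\geq c\,\big(g+1+\mu_{\max}(V)-\mu_{\min}(V)\big)\]
is isomorphic to $f^*E$ for some morphism $f:C\to X$.}
\end{quote}
Neither $C$ nor $V$ is assumed to be general. The bundle $V$ may be split, or unstable by an amount proportional to its degree. Our constant $c$ is not explicit.

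In Section \ref{ATI} we show that the Atiyah bundle $\At$ of the holonomy bundle has only quotients of positive degree. In Section \ref{RAT} we find rational curves on which $\At$ is ample, and in Section \ref{SPL} we show that their splitting types generate the largest possible lattice. In Section \ref{MAIN} we attach these curves to $C$ and smooth the result together with a prescribed bundle. The last section contains applications and shows that the bound has the right shape.

The smoothing of combs is due to Koll\'ar, Miyaoka and Mori \cite{KMM}. The idea of treating split bundles first, and reaching all others by an isotrivial specialization, is taken from Deopurkar and Patel \cite{DP}. They used it to prove that every vector bundle on a curve is, up to a twist, the Tschirnhausen bundle of a finite cover.

\section{The Atiyah bundle of the holonomy bundle}\label{ATI}

\para{notation}{Notations.}
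We work over $\CC$. Throughout, $X$ is a Fano manifold of Picard number one. It is simply connected, it carries very free rational curves, and any two of its points lie on a rational curve (see \cite[IV.3, V.2]{K1} and \cite[Ch.~4]{De}). We write $\Pic(X)=\ZZ H$ with $H$ ample, and define the degree of a torsion free sheaf $F$ by $\det F=\Ocal_X((\deg F)H)$. Stability means slope stability.

A general deformation of a free rational curve misses any given closed subset of codimension at least two \cite[II.3.7]{K1}. By restricting to a general very free curve we obtain:
\begin{equation}\label{tangent}
\mbox{for $p\geq1$, nonzero torsion free quotients of $\textstyle\bigwedge^pT_X$ have positive degree.}
\end{equation}

\para{holonomy}{The holonomy bundle.}
We fix a vector bundle $E$ on $X$ of rank $r$ with $\deg E>0$. It costs nothing to allow $E$ to be a direct sum of stable bundles, of arbitrary slopes. Choose a K\"ahler form in $c_1(H)$. By \cite{UY} each summand has a Hermite--Einstein metric. Let $G\subset\GL_r$ be the Zariski closure of the holonomy group of the resulting Chern connection on $E$. We call $G$ the holonomy group of $E$. For an algebraic treatment of such groups see Balaji and Koll\'ar \cite{BK}.

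The group $G$ is reductive, being the closure of a subgroup of a unitary group. It is connected because $X$ is simply connected. Parallel transport defines a holomorphic, hence algebraic, reduction of $E$ to a principal $G$-bundle $P\to X$. For a representation $W$ of $G$ we write $P(W)$ for the associated vector bundle.

\para{stable}{Lemma.}
{\em If $W$ is irreducible, then $P(W)$ is stable. Non-isomorphic irreducible representations give non-isomorphic bundles. The centre of $G$ has dimension one, and $\det$ is nontrivial on its identity component.}

\proof
The mean curvature of the connection is a section of $\ad(P)$ which acts by a constant scalar on each summand of $E$. So it is given by a constant central element of the Lie algebra $\mathfrak g$, and $P(W)$ is Hermite--Einstein for irreducible $W$. A Hermite--Einstein bundle is a parallel direct sum of stable bundles, and homomorphisms between Hermite--Einstein bundles of equal slope are parallel \cite[III.1, V.8]{Kb}. The holonomy is Zariski dense in $G$, so the first two claims follow. In particular the character group of $G$ embeds in $\Pic(X)=\ZZ$. It contains the character $\det$, which is nontrivial since $\deg E>0$. This gives the last claim.
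\qed

\para{atiyah}{The Atiyah bundle.}
The bundle $\At=T_P/G$ on $X$ sits in an exact sequence
\[ 0\to\ad(P)\to\At\to T_X\to0\,.\]
Its splittings are the holomorphic connections on $P$ \cite{At}. Write $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1\oplus\dots\oplus\mathfrak g_l$, where $\mathfrak g_0$ is the centre and the other $\mathfrak g_i$ are the simple ideals. By Lemma \ref{stable}, $\ad(P)$ is the sum of the pairwise non-isomorphic stable bundles $P(\mathfrak g_i)$. All of them have degree zero.

\para{positive}{Proposition.}
{\em Every nonzero torsion free quotient of $\At$ has positive degree.}

\proof
Otherwise $\At$ has a stable torsion free quotient $R$ with $\deg R\leq0$. By (\ref{tangent}) the map $\ad(P)\to R$ is not zero. Each map $P(\mathfrak g_i)\to R^{\vee\vee}$ is zero or an isomorphism, so exactly one of them is an isomorphism. For this $i$ the projection $\ad(P)\to P(\mathfrak g_i)$ extends to $\At$.

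Let $G\to G_i$ be the determinant if $i=0$, and the quotient acting faithfully on $\mathfrak g_i$ if $i>0$. The Atiyah sequence of the associated $G_i$-bundle $P_i$ is the push-out of that of $P$ along $\ad(P)\to P(\mathfrak g_i)$. It splits, so $P_i$ has a holomorphic connection. For $i=0$ this contradicts $\deg E>0$.

For $i>0$ the curvature of the connection is a homomorphism $\bigwedge^2T_X\to P(\mathfrak g_i)$. It vanishes by (\ref{tangent}), because the target is stable of degree zero. Hence $P(\mathfrak g_i)$ is flat, and therefore trivial. But it is stable of rank at least three.
\qed

\section{Rational curves on which the Atiyah bundle is ample}\label{RAT}

\para{deform}{Deformations of sections.}
We use the following standard facts \cite[I.2, II.1, II.3]{K1}. Let $\Ccal\to S$ be a flat projective family of nodal curves over a smooth variety, and let $Y\to\Ccal$ be smooth and quasi-projective. Let ${\rm Sec}\to S$ be the scheme of sections of $Y$ over the fibres $\Ccal_s$. For a point $\sigma$ of ${\rm Sec}$ over $s$ put $T_\sigma=\sigma^*T_{Y/\Ccal}$.
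\begin{itemize}
\item[(a)] At $\sigma$, the scheme ${\rm Sec}$ has dimension at least $\chi(T_\sigma)+\dim S$, and its fibre over $s$ has dimension at most $h^0(T_\sigma)$.
\item[(b)] If $H^1(T_\sigma)=0$, then ${\rm Sec}\to S$ is smooth at $\sigma$.
\item[(c)] If $p$ is a smooth point of $\Ccal_s$ and $H^1(T_\sigma(-p))=0$, then the evaluation ${\rm Sec}_s\to Y_p$ is smooth at $\sigma$.
\end{itemize}
One may also prescribe the values along a section $p$ of $\Ccal\to S$ which avoids the nodes. Then (a) and (b) hold with $T_\sigma(-p)$ in place of $T_\sigma$.

Our main example comes from a $G$-bundle $\Vcal$ on $\Ccal$. We put
\[ Y(\Vcal)=(\Vcal\times P)/G\longrightarrow\Ccal\,.\]
This is the scheme of isomorphisms between the pull-backs of $\Vcal$ and $P$ to $\Ccal\times X$. Its fibres over $\Ccal$ are isomorphic to the irreducible variety $P$. A section $\sigma$ over $\Ccal_s$ is a morphism $f:\Ccal_s\to X$ together with an isomorphism $f^*P\cong\Vcal_s$, and
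\[ T_\sigma=f^*\At\,.\]

We call $f:\PP^1\to X$ a {\em $P$-ample curve} if $f^*\At$ is ample. This is an open condition, and it is preserved under composition with finite maps $\PP^1\to\PP^1$. A $P$-ample curve is very free.

\para{exist}{Proposition.}
{\em There exists a $P$-ample curve.}

\proof
By a theorem of Koll\'ar \cite{K2} there are an irreducible variety $W$ and a morphism $F:\PP^1\times W\to X$ which is constant on $\{0\}\times W$ and whose restriction to $\{\infty\}\times W$ is smooth with geometrically irreducible fibres. In particular $\CC(X)$ is algebraically closed in $\CC(W)$. After shrinking $W$, all curves $F_w$ are free and nonconstant.

Let $N$ be the rank of $\At$, and let $e=N^2$. The curves $z\mapsto F_w(z^e)$ lie in one connected component $\Mcal$ of the smooth scheme of free morphisms $\PP^1\to X$. The evaluation $\ev_\infty:\Mcal\to X$ at $\infty$ factors through the normalization $X'$ of $X$ in the algebraic closure of $\CC(X)$ inside $\CC(\Mcal)$. Then $W\to X$ factors through $X'$ too, so $X'=X$. Thus the general fibre of $\ev_\infty$ is irreducible. The members of $\Mcal$ have $H$-degree at least $e$.

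We now use the Grauert--M\"ulich argument, as in \cite[\S3]{PRT}. Let $\Mcal^\circ\subset\Mcal$ be the open set on which $f^*\At$ has its generic splitting type $a_1\geq\dots\geq a_N$. Suppose that $a_N\leq0$. Let $j$ be the largest index with $a_j\geq a_{j+1}+2$, and put $j=0$ if there is none. Then
\[ a_{j+1}+\dots+a_N\leq N(N-1)/2<e\,.\]
The first $j$ summands form a subbundle ${\cal A}\subset\ev^*\At$ on $\PP^1\times\Mcal^\circ$.

Consider the smooth map $(z,f)\mapsto(z,f(z))$. The derivative of $\cal A$ along its fibres is a homomorphism from its relative tangent bundle to ${\cal H}om({\cal A},\ev^*\At/{\cal A})$. On $\PP^1\times\{f\}$ the source is the kernel of $H^0(f^*T_X)\otimes\Ocal\to f^*T_X$, which is a sum of copies of $\Ocal(-1)$. All summands of the target have degree at most $-2$. So the derivative vanishes.

It follows that, for general $f$, the subspace ${\cal A}_{(\infty,f)}$ depends only on $f(\infty)$. This defines a saturated subsheaf $A'\subset\At$ of rank $j$. Since $\cal A$ is equivariant under ${\rm Aut}(\PP^1)$, it agrees with $\ev^*A'$ on a dense open set. A general $f$ misses the locus where $\At/A'$ is not locally free. For such an $f$, Proposition \ref{positive} gives
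\[ a_{j+1}+\dots+a_N=\deg f^*(\At/A')\geq e\,,\]
a contradiction. Hence $a_N\geq1$.
\qed

\medskip
We need the smoothing of combs (cf.~\cite[II.7]{K1}) for a fibration which is not proper, and for an auxiliary bundle. We therefore include the proof.

\para{comb}{Lemma.}
{\em Let $Y\to\PP^1$ be smooth and quasi-projective, let $\sigma$ be a section, and let $A$ be a vector bundle on $Y$. Suppose that for infinitely many $t\in\PP^1$ there is a morphism $h_t:\PP^1\to Y_t$ through $\sigma(t)$ such that $h_t^*T_{Y_t}$ and $h_t^*A$ are ample. Then there is a section $\sigma'$ with $\sigma'(0)=\sigma(0)$ such that $\sigma'^*A$ is ample. Moreover, $\sigma'$ is homologous to the sum of $\sigma$ and finitely many of the $h_t$.}

\proof
Choose distinct nonzero points $t_1,\dots,t_k$ as in the hypothesis, with $k$ large. Let $\Ccal$ be the blow-up of $\PP^1\times\Aff^k$ along the disjoint subvarieties $\{t_i\}\times\{z_i=0\}$, with exceptional divisors $\Delta_i$. The fibre $\Ccal_0$ over the origin consists of a handle $\PP^1$ and teeth $R_i$ attached at the $t_i$. The maps $\sigma$ and $h_{t_i}$ glue to a section of $Y\times_{\PP^1}\Ccal$ over $\Ccal_0$. Let $T$ be the pull-back of $T_{Y/\PP^1}$ to $\Ccal_0$, twisted by minus the point $0$ of the handle. Since $H^1(T|_{R_i}(-1))=0$, we have
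\[ h^1(T)=h^1(\sigma^*T_{Y/\PP^1}(-1))=:b\,,\]
which does not depend on $k$.

Consider the scheme of sections with value $\sigma(0)$ at $0$. By \ref{deform}(a) it has an irreducible component $Z$ through our point whose image in $\Aff^k$ has dimension at least $k-b$. Let $I$ be the set of those $i$ for which $z_i$ does not vanish identically on $Z$. Then $|I|\geq k-b$. We discard the teeth with index outside $I$. This leaves a flat family of curves over $Z$ with a map to $Y$. Its general member is a section $\sigma'$. Its special member is the handle with the teeth $R_i$, $i\in I$. This proves the statement on homology classes.

The line bundle $\Ocal_{\PP^1}(-2)\otimes\Ocal(\sum_{i\in I}\Delta_i)$ has degree $-2$ on the general member. On the special member it has degree $-1$ on each tooth and degree $|I|-2$ on the handle. We have $H^1(h_{t_i}^*A(-2))=0$, and $H^1(\sigma^*A(|I|-2))=0$ for large $k$. So the twist of $A$ by this line bundle has no $H^1$ on the special member. By semicontinuity $H^1(\sigma'^*A(-2))=0$, which means that $\sigma'^*A$ is ample.
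\qed

\section{The splitting types of $P$-ample curves}\label{SPL}

\para{types}{Types of bundles.}
Fix a maximal torus $T$ and a Borel subgroup $B\supset T$ of $G$. Let $\Pi$ be the lattice of cocharacters of $T$, and let $Q\subset\Pi$ be the coroot lattice. We choose a Weyl-invariant Euclidean norm on $\Pi_{\mathbb R}$. By Lemma \ref{stable} the central cocharacters form a group $\ZZ\zeta$, where we take $\langle\det,\zeta\rangle>0$. The subgroup $\ZZ\zeta\oplus Q$ has finite index in $\Pi$.

The $T$-bundles on a variety $Z$ are classified by $\Pi\otimes\Pic(Z)$. We write $\lambda\otimes M$ for the $T$-bundle given by $\lambda\in\Pi$ and a line bundle $M$, and we use the same symbol for the induced $G$-bundle. By Grothendieck's theorem \cite{Gr}, every $G$-bundle on $\PP^1$ is isomorphic to $\lambda\otimes\Ocal(1)$ for some $\lambda$, which is unique up to the Weyl group. We say that $f:\PP^1\to X$ has {\em type} $\lambda$ if $f^*P\cong\lambda\otimes\Ocal(1)$. Put
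\[ \Sigma=\{\lambda\in\Pi\ |\ \mbox{there is a $P$-ample curve of type }\lambda\}\,.\]
This set is Weyl-invariant, and $\langle\det,\lambda\rangle>0$ for all $\lambda\in\Sigma$.

A $G$-bundle $V$ on a smooth projective curve $C$ has a topological type $\tau(V)\in\pi_1(G)=\Pi/Q$. For any reduction of $V$ to $B$, it is the class of the degree of the associated $T$-bundle. The type $\tau(f^*P)$ is the image of $f_*[C]$ under the homomorphism $H_2(X,\ZZ)\to H_2(BG,\ZZ)=\pi_1(G)$. Let $\Gamma\subset\pi_1(G)$ be the subgroup generated by the images of all algebraic curves in $X$, and let $\Lambda\subset\Pi$ be its preimage. Clearly $\Sigma\subset\Lambda$.

\para{lower}{Lemma.}
{\em Suppose that a $P$-ample curve of type $\lambda$ passes through $x\in X$, and let $\alpha$ be a root with $\langle\alpha,\lambda\rangle\geq1$. Then a $P$-ample curve of type $\lambda-\alpha^\vee$ passes through $x$.}

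\proof
We describe $G$-bundles on $\PP^1$ by transition functions in $G(\CC[z,z^{-1}])$, taken modulo $G(\CC[z])$ on the left and $G(\CC[z^{-1}])$ on the right. Let $u_{\pm\alpha}$ be the root subgroups. Consider the bundle $\Vcal$ on $\PP^1\times\Aff^1$ with transition function $u_{-\alpha}(s/z)\lambda(z)$. For $s=0$ it is $\lambda\otimes\Ocal(1)$. For $s\neq0$ a computation in ${\rm SL}_2$ gives
\[ u_{-\alpha}(s/z)\,\lambda(z)=u_\alpha(z/s)\;n_\alpha\,\alpha^\vee(s)\;(\lambda-\alpha^\vee)(z)\;u_\alpha\big(z^{1-\langle\alpha,\lambda\rangle}/s\big)\,,\]
where $n_\alpha\in G$ represents the reflection in $\alpha$. Hence $\Vcal_s\cong(\lambda-\alpha^\vee)\otimes\Ocal(1)$ for $s\neq0$.

Parametrize the given curve $f$ so that $f(0)=x$. It defines a section of $Y(\Vcal)$ over $s=0$, and $H^1(f^*\At(-1))=0$. The bundle $\Vcal$ is trivialized along $z=0$. By \ref{deform}(b) we can deform the section to some $s\neq0$, keeping its value in $P$ at $z=0$. A general such deformation is still $P$-ample.
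\qed

\para{central}{Lemma.}
{\em Through every point of $X$ there is a $P$-ample curve whose type is a positive multiple of $\zeta$.}

\proof
By Proposition \ref{exist} the $P$-ample curves cover a nonempty open set $U\subset X$. Join a given point $x$ to a point of $U$ by a rational curve $f$ with $f(0)=x$. Apply Lemma \ref{comb} to $Y=\PP^1\times X$, to the graph of $f$, and to the pull-back of $\At$. We obtain a $P$-ample curve through $x$.

After composing with a suitable map $z\mapsto z^e$, its type has the form $t\zeta+\lambda'$ with $t>0$ and $\lambda'\in Q$. A nonzero element of $Q$ is not minuscule. So if $\lambda'\neq0$, there is a root $\alpha$ with $\langle\alpha,\lambda'\rangle\geq2$. Then
\[ |\lambda'-\alpha^\vee|^2=|\lambda'|^2-(\langle\alpha,\lambda'\rangle-1)\,|\alpha^\vee|^2<|\lambda'|^2\,.\]
After finitely many applications of Lemma \ref{lower} we reach $\lambda'=0$.
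\qed

\medskip
Let $\bar G$ be the adjoint group of $G$, and let $\bar P$ be the $\bar G$-bundle associated with $P$. The next lemma turns an arbitrary rational curve into a $P$-ample one without changing the pull-back of $\bar P$.

\para{improve}{Lemma.}
{\em For every $f:\PP^1\to X$ there is a $P$-ample curve $f'$ with $f'^*\bar P\cong f^*\bar P$. It is homologous to the sum of $f$ and finitely many $P$-ample curves.}

\proof
Let $Y=(f^*\bar P\times\bar P)/\bar G\to\PP^1$, with the section $\sigma$ given by $f$. Let $A$ be the pull-back of $\At$ under $Y\to X$. Each fibre of $Y$ is isomorphic to $\bar P$ over $X$, and its tangent bundle is a quotient of $A$. The bundle $\bar P$ is trivial on the curves of Lemma \ref{central}. Hence these curves lift to $\bar P$, and by using the action of $\bar G$ we find such a lift through every point of $\bar P$. So Lemma \ref{comb} applies. The section $\sigma'$ it provides is a morphism $f'$ together with an isomorphism $f'^*\bar P\cong f^*\bar P$.
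\qed

\para{lattice}{Theorem.}
{\em The set $\Sigma$ generates the group $\Lambda$. This group has finite index in $\Pi$.}

\proof
Let $\Lambda'$ be the group generated by $\Sigma$. We first show that $Q\subset\Lambda'$. Let $\alpha$ be a root of the simple factor $\mathfrak g_i$. The bundle $P(\mathfrak g_i)$ is stable of rank at least three, so it is not trivial. Biswas and dos Santos \cite{BS} proved that a vector bundle on a smooth projective rationally connected variety is trivial if its pull-back under every morphism from $\PP^1$ is trivial. Hence $P(\mathfrak g_i)$ is nontrivial on some rational curve. By Lemma \ref{improve} we may take this curve to be $P$-ample.

So some $\lambda\in\Sigma$ pairs nontrivially with a root of $\mathfrak g_i$. The Weyl orbit of $\alpha$ is closed under sign change and has the same linear span as the roots of $\mathfrak g_i$. After replacing $\lambda$ by a conjugate we thus have $\langle\alpha,\lambda\rangle\geq1$. By Lemma \ref{lower}, $\lambda-\alpha^\vee\in\Sigma$. Therefore $\alpha^\vee\in\Lambda'$.

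By a theorem of Tian and Zong \cite{TZ}, the Chow group of one-cycles on a smooth projective rationally connected variety is generated by rational curves. By Lemma \ref{improve}, every rational curve is homologous to an integral combination of $P$-ample curves. Hence $\Lambda'/Q=\Gamma$, that is, $\Lambda'=\Lambda$. The index is finite because $\Lambda$ contains $Q$ and, by Lemma \ref{central}, a positive multiple of $\zeta$.
\qed

\section{Pull-backs to arbitrary curves}\label{MAIN}

\para{prelim}{Preliminaries.}
We fix $\lambda_0=e\zeta\in\Sigma$ as in Lemma \ref{central}. By Theorem \ref{lattice} there is a finite Weyl-invariant list $\lambda_1,\dots,\lambda_k$ of elements of $\Sigma$ which generates $\Lambda$. Its sum is a positive multiple of $\zeta$. After repeating the list $e$ times we have
\begin{equation}\label{sum}
\lambda_1+\dots+\lambda_k=e'\lambda_0
\end{equation}
for a positive integer $e'$. These choices depend only on $E$, and so do the constants $c_1,c_2,c_3$ below.

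Let $C$ be a smooth projective curve of genus $g$. For a $G$-bundle $V$ on $C$, let $\deg V$ be the degree of the associated vector bundle of rank $r$, and put
\[ \nu(V)=\mu_{\max}(\ad(V))\geq0\,.\]
For $G=\GL_r$ this is $\mu_{\max}-\mu_{\min}$ of the associated vector bundle.

Fix an effective divisor $D$ of degree $g+2$ on $C$. We call $f:C\to X$ {\em regular} if $H^1(f^*\At(-D))=0$. If $D'$ is effective of degree at most two, then $D-D'$ has degree at least $g$, so it is linearly equivalent to an effective divisor. Hence a regular $f$ satisfies
\begin{equation}\label{regular}
H^1(f^*\At(-D'))=0\quad\mbox{for all effective $D'$ with $\deg D'\leq2$.}
\end{equation}

\para{torus}{Proposition.}
{\em Let $M_0,\dots,M_k$ be line bundles on $C$ of degree at least $3g+1$. Then there is a regular morphism $f:C\to X$ with $f^*P\cong\sum_{i=0}^k\lambda_i\otimes M_i$.}

\proof
For $i\geq1$ write $M_i=\Ocal_C(D_i)$, where the $D_i$ are reduced, pairwise disjoint, and disjoint from $D$. Let $\Ccal\to\Aff^1$ be the blow-up of $C\times\Aff^1$ in the points $(p,0)$ with $p\in D_1\cup\dots\cup D_k$. Its central fibre $\Ccal_0$ consists of $C$ and one rational tail $R_p$ at each such $p$. Let $\tilde D_i$ be the strict transform of $D_i\times\Aff^1$, and consider on $\Ccal$ the $G$-bundle
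\[ \Vcal=\lambda_0\otimes M_0+\sum_{i=1}^k\lambda_i\otimes\Ocal_\Ccal(\tilde D_i)\,.\]
On the fibres over $s\neq0$ it is the bundle we want. On the component $C$ of $\Ccal_0$ it is $\lambda_0\otimes M_0$. On a tail $R_p$ with $p\in D_i$ it is $\lambda_i\otimes\Ocal(1)$. We construct a section of $Y=Y(\Vcal)$ over $\Ccal_0$. Denote by $Y_p\cong P$ the fibre of $Y$ over the node $C\cap R_p$.

Since $\lambda_i\in\Sigma$, there are sections of $Y$ over $R_p$ which are $P$-ample curves. By \ref{deform}(c) their values at the node fill a nonempty open set $U_p\subset Y_p$.

The bundle $M_0$ is globally generated, so $M_0=\pi^*\Ocal(1)$ for some $\pi:C\to\PP^1$. Let $h$ be a $P$-ample curve of type $\lambda_0$. Then $h\circ\pi$ gives a section of $Y$ over $C$. The bundle $(h\circ\pi)^*\At$ is a sum of positive powers of $M_0$, and $\deg M_0(-D)\geq2g-1$. So $h\circ\pi$ is regular. The regular sections over $C$ form a smooth scheme; let $Z$ be one of its components. By (\ref{regular}) and \ref{deform}(c), each evaluation $Z\to Y_p$ has open image. As $Y_p$ is irreducible, the preimage of $U_p$ is a nonempty open subset of $Z$. These finitely many open sets have a common point. We extend the corresponding section over each tail by a $P$-ample section with the same value at the node.

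We obtain a section of $Y$ over $\Ccal_0$, with underlying map $f_0:\Ccal_0\to X$. In the exact sequence
\[ 0\to\bigoplus_p f_0^*\At|_{R_p}(-1)\to f_0^*\At(-D)\to f_0^*\At|_C(-D)\to0 \]
the outer terms have no $H^1$. Hence $H^1(f_0^*\At(-D))=0$, and also $H^1(f_0^*\At)=0$. By \ref{deform}(b) our section deforms to sections over fibres $\Ccal_s=C$ with $s\neq0$. By semicontinuity a general such deformation is regular.
\qed

\para{borel}{Lemma.}
{\em Every $G$-bundle $V$ on $C$ has a reduction to $B$ whose associated $T$-bundle has degree $t\zeta+\delta'$, where $t=\deg V/\langle\det,\zeta\rangle$, $\delta'\in Q_{\mathbb R}$, and $|\delta'|\leq c_1(g+\nu(V))$.}

\proof
Holla and Narasimhan \cite{HN} proved that $V/B\to C$ has a section whose normal bundle has degree at most $g\dim(G/B)$. Let $V_B$ be the corresponding reduction, and write its degree as $t\zeta+\delta'$ with $\delta'\in Q_{\mathbb R}$. Pairing with $\det$ gives the value of $t$. Let $2\rho$ be the sum of the roots of $B$. The normal bundle is $V_B(\mathfrak g/\mathfrak b)$, so
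\[ \langle2\rho,\delta'\rangle\geq-g\dim(G/B)\,.\]
Let $\mathfrak u_j$ run through the nilradicals of the maximal parabolic subalgebras containing $\mathfrak b$, and let $\chi_j$ be the sum of the roots in $\mathfrak u_j$. Since $V_B(\mathfrak u_j)$ is a subbundle of $\ad(V)$, we have
\[ \langle\chi_j,\delta'\rangle\leq\nu(V)\dim\mathfrak u_j\,.\]
The $\chi_j$ are positive multiples of the fundamental weights. So they form a basis of the dual of $Q_{\mathbb R}$, and $2\rho$ is a combination of them with positive coefficients. The two inequalities therefore bound each $|\langle\chi_j,\delta'\rangle|$ by a constant multiple of $g+\nu(V)$.
\qed

\para{decomp}{Lemma.}
{\em Let $V_T$ be a $T$-bundle on $C$ of degree $\delta=t\zeta+\delta'\in\Lambda$, with $\delta'\in Q_{\mathbb R}$ and $t\geq c_2(g+1+|\delta'|)$. Then $V_T\cong\sum_{i=0}^k\lambda_i\otimes M_i$ for line bundles $M_i$ of degree at least $3g+1$.}

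\proof
Fix a splitting of the surjection $\ZZ^k\to\Lambda$ given by $\lambda_1,\dots,\lambda_k$. The element $\delta-\lfloor t/e\rfloor\lambda_0$ of $\Lambda$ has norm at most $|\delta'|+|\lambda_0|$. So it equals $\sum_{i\geq1}n_i\lambda_i$ with integers $n_i$ satisfying $|n_i|\leq c_3(1+|\delta'|)$. Put
\[ b=3g+1+\max_i|n_i|,\qquad a_i=n_i+b\ \ (i\geq1),\qquad a_0=\lfloor t/e\rfloor-be'\,.\]
By (\ref{sum}) we have $\delta=\sum_{i=0}^ka_i\lambda_i$. We have $a_i\geq3g+1$ for $i\geq1$, and also for $i=0$ if $c_2$ is chosen large enough.

Take any line bundles $M_i'$ of degree $a_i$. Then $V_T-\sum\lambda_i\otimes M_i'$ lies in $\Pi\otimes\Pic^0(C)$. The $\lambda_i$ generate a subgroup of finite index in $\Pi$, and $\Pic^0(C)$ is divisible. So this difference has the form $\sum\lambda_i\otimes M_i''$ with $M_i''\in\Pic^0(C)$. We put $M_i=M_i'\otimes M_i''$.
\qed

\para{main}{Theorem.}
{\em Let $X$ be a complex Fano manifold of Picard number one. Let $E$ be a direct sum of stable vector bundles on $X$ with $\deg E>0$, with holonomy group $G$ and holonomy bundle $P$. There is a constant $c=c(E)$ with the following property. Let $V$ be a $G$-bundle on a smooth projective curve $C$ of genus $g$ such that
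\[ \deg V\geq c\,(g+1+\nu(V))\,.\]
Then we have the equivalence
\[ V\cong f^*P\ \mbox{ for some }f:C\to X\quad\Longleftrightarrow\quad\tau(V)\in\Gamma\,.\]
If these conditions hold, then $f$ can be chosen with $H^1(f^*\At)=0$. If $\dim X\geq3$, it can at the same time be chosen to be an embedding.}

\proof
The condition $\tau(V)\in\Gamma$ is necessary by the definition of $\Gamma$. Assume that it holds. Take the reduction $V_B$ of Lemma \ref{borel}, and let $V_T$ be the associated $T$-bundle. Its degree lies in $\Lambda$. For a suitable $c$ it satisfies the hypothesis of Lemma \ref{decomp}. By Proposition \ref{torus} there is a regular morphism $f_0:C\to X$ such that $f_0^*P$ is induced from $V_T$.

Let $\gamma$ be a regular dominant cocharacter. The homomorphisms $b\mapsto\gamma(s)b\gamma(s)^{-1}$ from $B$ to $G$ extend to $s=0$, where they give the projection onto $T$. Applying this family to $V_B$, we get a $G$-bundle $\Vcal$ on $C\times\Aff^1$ with $\Vcal_0\cong f_0^*P$ and $\Vcal_s\cong V$ for all $s\neq0$. By \ref{deform}(b) and semicontinuity, $f_0$ deforms to a regular morphism $f$ with $f^*P\cong V$. By (\ref{regular}) we have $H^1(f^*\At)=0$.

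Finally, let $Z$ be a component of the smooth scheme of regular sections of $Y(V)$. By (\ref{regular}), its tangent space $H^0(f^*\At)$ surjects onto the restriction of $f^*T_X$ to any divisor of degree two. So the conditions $f(p)=f(q)$ for given $p\neq q$, and $df(p)=0$ for given $p$, have codimension $\dim X$ in $Z$. The points $p$ and $q$ depend on two parameters. Hence for $\dim X\geq3$ a general member of $Z$ is an embedding.
\qed

\para{twist}{Corollary.}
{\em Every $G$-bundle $V$ on a smooth projective curve with $\tau(V)\in\Gamma$ becomes a pull-back of $P$ after a central twist. In particular, let $G=\GL_r$, and let $m$ be the greatest common divisor of the degrees of $E$ on curves in $X$. Then a vector bundle $V$ of rank $r$ on a smooth projective curve has the form $f^*E\otimes M$, with $M$ a line bundle, if and only if $\gcd(m,r)$ divides $\deg V$.}

\proof
Twist $V$ by the central bundle $\lambda_0\otimes M$. This does not change $\ad(V)$, it keeps the type in $\Gamma$, and it makes the degree as large as we like. For $G=\GL_r$ the degree identifies $\pi_1(G)$ with $\ZZ$ and $\Gamma$ with $m\ZZ$. The twists of $V$ by line bundles have exactly the degrees in $\deg V+r\ZZ$.
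\qed

\section{Applications and questions}\label{APP}

\subsection{Bundles of rank two}

\para{ranktwo}{Corollary.}
{\em Let $E$ be a stable vector bundle of rank two on $\PP^n$. Every rank two bundle of even degree on every smooth projective curve is, up to a twist, a pull-back of $E$. If $c_1(E)$ is odd, the same holds in odd degree.}

\proof
After twisting $E$ we may assume $c_1(E)>0$. The group $G\subset\GL_2$ is connected and reductive, acts irreducibly, and has a centre of dimension one. So $G=\GL_2$. We apply Corollary \ref{twist} with $m=c_1(E)$.
\qed

\subsection{Restricted tangent bundles}

\para{tan}{Corollary.}
{\em Let $X$ be a Fano manifold of Picard number one and dimension $n$ with stable tangent bundle. Assume that $X$ is not a Hermitian symmetric space of rank at least two. Let $m$ be the greatest common divisor of the anticanonical degrees of curves in $X$. There is a constant $c$ such that every vector bundle $V$ of rank $n$ on a smooth projective curve of genus $g$ with
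\[ m\mid\deg V\quad\mbox{and}\quad\deg V\geq c\,\big(g+1+\mu_{\max}(V)-\mu_{\min}(V)\big)\]
is isomorphic to $f^*T_X$ for some $f$. For $n\geq3$ we can take $f$ to be an embedding.}

\proof
Hwang and Mok \cite{HM} proved the following. If the tangent bundle of a uniruled projective manifold reduces to a proper connected reductive subgroup of $\GL_n$ acting irreducibly, then the manifold is a Hermitian symmetric space of rank at least two. Hence the holonomy group of $T_X$ is $\GL_n$, and Theorem \ref{main} applies.
\qed

\para{hyper}{Hypersurfaces.}
Let $X\subset\PP^{n+1}$ be any smooth hypersurface of degree $d$, with $n\geq3$ and $3\leq d\leq n+1$. Its tangent bundle is stable \cite{PW}, it is not homogeneous, and it contains a line. So Corollary \ref{tan} applies with $m=n+2-d$. For $g=0$ it says that every sequence $a_1\leq\dots\leq a_n$ with
\[ (n+2-d)\mid\textstyle\sum a_i\quad\mbox{and}\quad\sum a_i\geq c\,(1+a_n-a_1)\]
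is the splitting type of $T_X$ on a smooth rational curve $f$. We may take $H^1(f^*\At)=0$. Then the Kodaira--Spencer map $H^0(f^*T_X)\to H^1({\cal E}nd(f^*T_X))$ is surjective. So the locus of morphisms with this splitting type is smooth of the expected codimension at $f$.

\subsection{Optimality and further questions}

\para{sharp}{The shape of the bound.}
Let $G=\GL_r$. Neither of the two variable terms in the bound of Theorem \ref{main} can be replaced by one of smaller order.

Choose $a$ such that $E(aH)$ and $E^\vee(aH)$ are globally generated. If $f$ has $H$-degree $d$, then all slopes of $f^*E$ lie between $-ad$ and $ad$. So every pull-back $V$ of $E$ satisfies $\nu(V)\leq2a\deg V$.

Next, embed $X$ in $\PP^N$ by a multiple $bH$. A morphism $C\to X$ of $H$-degree $d$ is determined by the pull-backs of $N+1$ general hyperplanes together with $N$ scalars. So these morphisms depend on at most $(N+1)bd+N$ parameters, whatever the curve $C$ is. For $g\geq2$ the stable bundles of rank $r$ and given degree depend on $r^2(g-1)+1$ parameters. They can all be pull-backs only if their degree grows at least linearly with $g$.

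\para{question}{Question: How unstable can an unobstructed pull-back be?}
By Theorem \ref{lattice} and (\ref{sum}), the convex cone spanned by $\Sigma$ contains $\zeta$ in its interior. It is an invariant of $E$. Is its closure rational polyhedral? Can one bound the size of this cone from below, and the constant $c(E)$ from above, in terms of $X$ and the rank of $E$ alone?

\end{document}
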